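\documentclass[pra,twocolumn,floatfix,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Qubit realization of arbitrary joint measurability structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Positive-operator valued measures (POVMs) can display any pattern of compatibility among $N$ measurements, but the known general constructions use a Hilbert space whose dimension grows exponentially with $N$. We show that a single qubit always suffices, which proves a conjecture of Andrejic and Kunjwal. The cost moves into the number of outcomes, and some such cost is unavoidable. Every pattern can be realized with $k\geq2$ outcomes in dimension $d\geq2$ as soon as $kd^2\geq2^{N+14}$, whereas some patterns need $kd^2\geq2^{N/2}/\mathrm{poly}(N)$. In particular, binary POVMs realize every pattern in dimension $O(2^{N/2})$, and in no fixed dimension. Among realizations whose incompatibilities survive errors of size $2^{-O(N)}$, as ours do, the condition on $kd^2$ is optimal up to a polynomial factor.
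\end{abstract}

\maketitle

\section{Introduction}

Whether several projective measurements can be performed together is decided pair by pair, through commutativity. For general measurements, described by positive-operator valued measures (POVMs), this is false. Already on a qubit there are three POVMs of which any two, but not all three, are jointly measurable, a situation known as Specker's scenario~\cite{LSW}. The compatibility relations within a set of POVMs therefore have to be recorded in a hypergraph. Kunjwal, Heunen and Fritz proved that quantum theory places no restriction on this hypergraph~\cite{KHF}. They realize each minimal incompatible set on its own Hilbert space and take a direct sum, and they ask how small the dimension can be made.

The question matters because a restriction in fixed dimension would mean that the mere pattern of compatible subsets reveals something about the size of a system. For projective measurements it does: every graph can be realized, but no single dimension accommodates all graphs~\cite{HFR}. For POVMs, Andrejic and Kunjwal showed that a qubit realizes all cycles, all generalized Specker scenarios and all hypergraphs on four vertices~\cite{AK}. This reduces the direct sum to dimension $2m$ for a hypergraph with $m$ minimal incompatible sets. However, $m$ can be as large as $\binom{N}{\lfloor N/2\rfloor}$ on $N$ vertices. They conjectured that qubit POVMs realize \textit{every} hypergraph, and a recent account lists this as open~\cite{Kunjwal25}. Later work has characterized the compatibility of binary qubit POVMs~\cite{GU,Yoshino}, settling other conjectures of Ref.~\cite{AK}, and has produced Bell-violating realizations, again by direct sums~\cite{YAK}. To our knowledge, $2m$ has remained the best general bound on the dimension.

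Our main result is a proof of the conjecture (Theorem~\ref{thm:qubit}). We replace the direct sum of Hilbert spaces by a disjoint union of outcome sets. The realization of each minimal incompatible set is squeezed towards its own point on the Bloch sphere, so strongly that a joint measurement gains almost nothing by mixing outcomes from different sets.

Since this uses up to $2m$ outcomes, we go on to ask how dimension and outcomes can be traded for each other. A second construction stores minimal incompatible sets in the off-diagonal blocks of the POVM elements. It lowers the worst-case dimension for binary POVMs from order $2^N/\sqrt N$ to order $2^{N/2}$, and together with the first it gives $k$-outcome realizations in dimension $d$ whenever $kd^2\geq2^{N+14}$ (Theorem~\ref{thm:tradeoff}). Finally, we prove that $kd^2$ must be exponential in $N$ (Theorem~\ref{thm:lower}). The conjecture thus becomes false as soon as the number of outcomes is bounded. We first fix the terminology.

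\section{Definitions}

\paragraph*{POVMs and joint measurability.}
A POVM is a finite family of positive semidefinite operators $M(x)$ summing to $I$. It is \textit{binary} if its outcomes are $x=\pm1$. A \textit{fair coin} is the binary POVM $M(\pm1)=I/2$. Let $S$ be a finite index set, and let $G(\vec x)\geq0$ be operators indexed by strings of outcomes $\vec x=(x_v)_{v\in S}$. Their \textit{marginals} are
\[
M_v(x)=\sum_{\vec x\,:\,x_v=x}G(\vec x),\qquad v\in S.
\]
We write $\mathcal C_S$ for the set of all families $(M_v)_{v\in S}$ obtained in this way, with no normalization imposed on $G$. It is a convex cone, and it is closed because the marginals bound $G$. POVMs $(M_v)_{v\in S}$ are \textit{jointly measurable}, or \textit{compatible}, if they lie in $\mathcal C_S$. In that case $G$ is itself a POVM, called a joint POVM.

\paragraph*{Joint measurability hypergraphs.}
Throughout, $V=\{1,\dots,N\}$ is finite and $N\geq2$. A \textit{joint measurability hypergraph}, or simply a hypergraph, is a family $E$ of subsets of $V$, called edges, that contains all singletons and is closed under taking subsets. A \textit{minimal incompatible set} is an inclusion-minimal non-edge. The edges are exactly the sets containing no minimal incompatible set. These sets form an antichain, so by Sperner's theorem their number satisfies $m\leq\binom{N}{\lfloor N/2\rfloor}\leq2^{N-1}$. A \textit{realization} of $E$ is a family $M=(M_v)_{v\in V}$ of POVMs whose restriction $M|_S$ is compatible if and only if $S\in E$.

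\paragraph*{The gap of a realization.}
We measure distances between families of operators with the norm
\[
\|M\|:=\max_v\sum_x\|M_v(x)\|,
\]
where the right-hand side uses the operator norm. The \textit{gap} of a realization is the least distance from $M|_S$ to $\mathcal C_S$ over all non-edges $S$, or $\infty$ if there are none. Errors smaller than the gap cannot make an incompatible set compatible.

Discarding vertices, merging outcomes and compressing to a subspace all preserve membership in the cones and do not increase the norm. Hence the gap can be computed on minimal incompatible sets alone. It also follows that a realization can be \textit{padded} without decreasing its gap: we may add outcomes with zero POVM elements, or add a direct summand on which every POVM gives a fixed outcome. All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{Qubit realization of any joint measurability structure}

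\begin{theorem}\label{thm:qubit}
Every joint measurability hypergraph can be realized with qubit POVMs. If it has $m\geq1$ minimal incompatible sets, the POVMs can be chosen real, with at most $2m$ outcomes each and with gap at least $(Nm)^{-O(1)}$.
\end{theorem}

The building blocks are equally spaced coplanar observables. For $n\geq2$ and $j=1,\dots,n$, put
\begin{gather*}
\alpha:=\frac{\pi}{2n},\qquad \theta_j:=(2j-n-1)\alpha,\\
\Gamma_j:=\cos\theta_j\,\sigma_z+\sin\theta_j\,\sigma_x,
\end{gather*}
and consider the binary POVMs
\begin{equation}\label{planar}
A_j(\pm1):=\tfrac12(I\pm\eta\Gamma_j).
\end{equation}
We use two values of $\eta$, both smaller than $1$:
\[
\eta_n:=\frac1{n\sin\alpha},\qquad \eta_n^+:=(1+n^{-3})\,\eta_n.
\]
It is known that $\eta_n$ is the compatibility threshold~\cite{ULMH}, and that just above it any $n-1$ of the POVMs remain compatible~\cite{AK}. The following quantitative version is proved in the Appendix. Parts (iii) and (iv) are needed only in Sec.~\ref{sec:tradeoff}.

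\begin{lemma}\label{lem:planar}
The POVMs~\eqref{planar} have the following properties.
\begin{enumerate}
\item[(i)] For $\eta\leq\eta_n^+$, any $n-1$ of them are compatible. For $\eta=\eta_n$, any $n-1$ of them have a joint POVM whose elements are all at least $n^{-3}2^{-(n-1)}I$.
\item[(ii)] For $\eta=\eta_n^+$, the whole family has distance at least $1/(3n^3)$ from $\mathcal C_{\{1,\dots,n\}}$.
\item[(iii)] For $\eta=\eta_n$, if the marginals of $G\geq0$ are within $\eps$ of the whole family, then each of
\[
\sum_{x_1=x_n=+1}\!\!\bra1G(\vec x)\ket1,\quad\sum_{x_1=x_n=-1}\!\!\bra0G(\vec x)\ket0
\]
is at most $48n^2\eps$.
\item[(iv)] For $\eta=\eta_n$, the whole family has a joint POVM $G_*$ with the following property. For any $2\times2$ matrices $c_j$ with $\|c_j\|\leq1$ and $\sum_j\Gamma_jc_j=0$, there are matrices $Y(\vec x)$ of norm at most $n$ such that
\[
\sum_{\vec x}G_*(\vec x)Y(\vec x)=0,\quad\sum_{\vec x}x_jG_*(\vec x)Y(\vec x)=c_j.
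\]
\end{enumerate}
\end{lemma}

The main step is to combine several realizations on one small system. Conjugating by an invertible operator preserves the cones $\mathcal C_S$, a fact familiar from steering~\cite{UBGP}, and we use this freedom to move the realizations apart. Case~(a) below gives Theorem~\ref{thm:qubit}; case~(b) is used in Sec.~\ref{sec:tradeoff}.

\begin{lemma}\label{lem:merge}
Let $m\geq2$ and $0<\gamma\leq1$. Let $A^1,\dots,A^m$ be binary realizations of hypergraphs $E_1,\dots,E_m$ on $V$, each with gap at least $\gamma$. Suppose that either
\begin{enumerate}
\item[(a)] all $A^i$ act on $\mathbb C^2$, in which case we put $r:=1$, or
\item[(b)] all $A^i$ act on $\mathbb C^r$.
\end{enumerate}
Then for any $\delta$ with
\begin{equation}\label{delta}
0<\delta\leq\frac{\gamma}{8\sqrt{Nrm^3}},
\end{equation}
the hypergraph $E_1\cap\dots\cap E_m$ has a realization on $\mathbb C^2\otimes\mathbb C^r$ with $2m$ outcomes and gap at least $\delta^3/m$.
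\end{lemma}

\begin{proof}
Put $B^i:=A^i$ in case (a) and $B^i:=I\otimes A^i$ in case (b). Let $U_i$ be the real $2\times2$ rotation by the angle $\pi i/m$, and define
\begin{equation}\label{Ki}
K_i:=\kappa\,U_i\begin{pmatrix}1&0\\0&\delta\end{pmatrix}\otimes I,\qquad\kappa^2:=\frac{2}{m(1+\delta^2)}.
\end{equation}
Note that $1/m\leq\kappa^2\leq2/m$. The Bloch vectors of the states $U_i\ket0$ sum to zero, so $\sum_iK_iK_i^\dagger=I$. Therefore
\begin{equation}\label{Mv}
M_v(i,x):=K_iB^i_v(x)K_i^\dagger
\end{equation}
is a POVM with $2m$ outcomes. We call $i$ the \textit{label} of the outcome $(i,x)$.

Suppose $S$ is an edge of every $E_i$, and let $G^i$ be a joint POVM for $B^i|_S$. Assign $K_iG^i(\vec x)K_i^\dagger$ to the outcome string $((i,x_v))_{v\in S}$, and zero to every string whose labels are not all equal. This is a joint POVM for $M|_S$.

For the converse, let $G\geq0$ have marginals $M'$ with
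\[
\|M'-M|_S\|\leq\delta^3/m.
\]
We must show that $S$ is an edge of every $E_i$. Call a string $\omega=((i_v,x_v))_{v\in S}$ \textit{mixed} if its labels are not all equal.

We first show that mixed strings carry little weight. Let $Q_j:=U_j\proj1U_j^\dagger\otimes I$. For $j\neq l$ we have
\[
Q_j+Q_l\geq\Big(1-\cos\frac\pi m\Big)I\geq\frac2{m^2}I.
\]
Since $\Tr(Q_jK_jK_j^\dagger)=r\kappa^2\delta^2$, it follows that
\begin{align}
\frac2{m^2}\sum_{\omega\text{ mixed}}\Tr\,G(\omega)
&\leq\sum_\omega\sum_{v\in S}\Tr[Q_{i_v}G(\omega)]\nonumber\\
&=\sum_{v\in S}\sum_{j,x}\Tr[Q_jM'_v(j,x)]\nonumber\\
&\leq Nr\Big(2\delta^2+\frac{\delta^3}{m}\Big)\leq4Nr\delta^2.\label{mixed}
\end{align}

Now fix $i$ and undo the conjugation:
\[
B'_v(x):=K_i^{-1}M'_v(i,x)(K_i^{-1})^\dagger=B''_v(x)+R_v(x).
\]
Here $B''$ collects the contributions of the strings whose labels all equal $i$, and $R$ those of the mixed strings. Thus $B''\in\mathcal C_S$ and $R_v(x)\geq0$. From $\|K_i^{-1}\|^2\leq m/\delta^2$ we obtain $\|B'-B^i|_S\|\leq\delta$. The large factor $1/\delta$ is absent from $\bra0K_i^{-1}=\kappa^{-1}\bra0U_i^\dagger\otimes I$. So~\eqref{mixed} and~\eqref{delta} give, for every $v\in S$,
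\begin{equation}\label{tau}
\sum_x\Tr\,\bra0R_v(x)\ket0\leq2Nrm^3\delta^2\leq\frac{\gamma^2}{32}.
\end{equation}

In case (b), the compression $\bra0B''\ket0$ lies in $\mathcal C_S$ and is within $\delta+\gamma^2/32<\gamma$ of $A^i|_S$. Hence $S\in E_i$.

In case (a), Eq.~\eqref{tau} says that $R_v(x)$ is almost a multiple of $\proj1$. Put $t_v(x):=\bra1R_v(x)\ket1$ and $t_v:=\sum_xt_v(x)$. The operator $\sum_xB''_v(x)\geq0$ does not depend on $v$, and $\sum_xB'_v(x)$ is within $\delta$ of $I$. Therefore $t_v\leq2$ and $|t_v-t_w|\leq2\delta$ for all $v,w\in S$. Let $t:=\min_vt_v$, and choose probability distributions $p_v$ with $t_v(x)=t_vp_v(x)$. The family
\[
R'_v(x):=t\,p_v(x)\proj1
\]
lies in $\mathcal C_S$, since it consists of the marginals of $t\prod_vp_v(x_v)\proj1$. By positivity of $R_v(x)$, the Cauchy--Schwarz inequality and~\eqref{tau},
\[
\sum_x|\bra0R_v(x)\ket1|\leq\sqrt{2\gamma^2/32}=\gamma/4.
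\]
Consequently $\|R-R'\|\leq\gamma^2/32+\gamma/4+2\delta$. The family $B''+R'\in\mathcal C_S$ is then within
\[
3\delta+\frac{\gamma^2}{32}+\frac\gamma4<\gamma
\]
of $A^i|_S$. Again $S\in E_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qubit}]
If $V$ is an edge, fair coins will do. Otherwise we proceed in three steps, the first of which is taken from Ref.~\cite{KHF}.
\begin{enumerate}
\item List the minimal incompatible sets $T_1,\dots,T_m$. Let $E_i$ consist of the sets that do not contain $T_i$, so that $E=\bigcap_iE_i$.
\item For each $i$, give the vertices of $T_i$ the POVMs~\eqref{planar} with $n=|T_i|$ and $\eta=\eta_n^+$, and give the other vertices fair coins. By Lemma~\ref{lem:planar}(i) and (ii), this is a qubit realization of $E_i$ with gap at least $1/(3|T_i|^3)\geq1/(3N^3)$.
\item If $m=1$, we are done. If $m\geq2$, apply Lemma~\ref{lem:merge}(a) with $\gamma=1/(3N^3)$ and equality in~\eqref{delta}.
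\end{enumerate}
All matrices involved are real.
\end{proof}

\section{Trading outcomes for dimension}\label{sec:tradeoff}

\begin{theorem}\label{thm:tradeoff}
Every joint measurability hypergraph on $N$ vertices has
\begin{enumerate}
\item[(a)] a binary realization in dimension at most $25\cdot2^{N/2}$;
\item[(b)] a realization with $k$ outcomes in dimension $d$, for all $k,d\geq2$ with $kd^2\geq2^{N+14}$.
\end{enumerate}
These realizations have gap at least $2^{-O(N)}$.
\end{theorem}

A direct sum uses only the diagonal blocks of a matrix. To use the other blocks as well, we cut a minimal incompatible set into two halves, give each half a qubit, and encode their union in the block connecting the two qubits. Halving the variables to save a square root is an old device in complexity theory; Ref.~\cite{HT} obtains a similar saving for polytopes.

For each $w\in V$, divide $\{w+1,\dots,N\}$ into an initial segment $V_w'$ of size $\lceil(N-w)/2\rceil$ and the remainder $V_w''$. Let $T$ be a minimal incompatible set, with two smallest elements $u<w$. If $T$ meets both $V_w'$ and $V_w''$, we call $T$ \textit{split}, and its two \textit{pieces} are
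\[
a:=T\setminus V_w'',\qquad b:=T\setminus V_w'.
\]
Then $a\cup b=T$ and $a\cap b=\{u,w\}$, and neither piece contains the other. If $T$ is not split, its only piece is $T$ itself. Each piece consists of $u$, $w$ and a subset of $V_w'$ or $V_w''$. The total number of pieces is therefore at most
\begin{equation}\label{pieces}
\sum_{w\geq2}(w-1)\frac3{\sqrt2}\,2^{(N-w)/2}<12.5\cdot2^{N/2}=:\beta.
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $\mathcal T$ be a nonempty collection of minimal incompatible sets of a hypergraph, and let $\mathcal P$ be the set of their pieces. The hypergraph whose edges are the sets containing no member of $\mathcal T$ has a binary realization in dimension $2|\mathcal P|$, with gap at least $2^{-O(N)}$.
\end{lemma}

\begin{proof}
We work on $\bigoplus_{a\in\mathcal P}\mathbb C^2$ and write $X_{ab}$ for the $2\times2$ blocks of an operator $X$. A piece of a split member of $\mathcal T$ is called a \textit{half}. By minimality, a half is never itself in $\mathcal T$.

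\textit{Construction.} List each piece $a$ with its smallest element first and its second smallest element last. Assign the operators $\Gamma_1,\dots,\Gamma_{|a|}$ to its vertices in this order, and write $\Gamma^a_v$ for the one assigned to $v$. We set $M_v(\pm1):=\frac12(I\pm O_v)$, with Hermitian $O_v$ defined as follows.

The diagonal block $(O_v)_{aa}$ vanishes if $v\notin a$. If $v\in a$, it equals $\eta_{|a|}\Gamma^a_v$ when $a$ is a half, and $\eta^+_{|a|}\Gamma^a_v$ when $a\in\mathcal T$.

For each split $T\in\mathcal T$, with $a,b,u,w$ as above, choose $p\in a\setminus b$ and $q\in b\setminus a$, and put
\[
c_u:=\sigma_x,\quad c_p:=-\Gamma^a_p\Gamma^a_u\sigma_x,\quad c_q:=-\sigma_x\Gamma^b_u\Gamma^b_q.
\]
For all other $v$, including $w$, put $c_v:=0$. Since each $\Gamma_j$ squares to $I$,
\begin{equation}\label{balance}
\sum_{v\in a}\Gamma^a_vc_v=0,\qquad\sum_{v\in b}\Gamma^b_vc_v^\dagger=0.
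\end{equation}
We set
\[
(O_v)_{ab}:=\lambda c_v,\quad(O_v)_{ba}:=\lambda c_v^\dagger,\quad\lambda:=N^{-4}4^{-N}.
\]
Different sets $T=a\cup b$ use different blocks. All remaining blocks are zero.

\textit{Edges are compatible.} Let $S$ be nonempty and contain no member of $\mathcal T$. For each piece $a$, we choose a joint POVM $G_a$, with outcomes in $\{\pm1\}^S$, for the diagonal blocks of $M|_S$. The vertices of $S\setminus a$ are always given independent fair coins.

If $a\subseteq S$, then $a$ is a half, and we use $G_*$ from Lemma~\ref{lem:planar}(iv). If $a\not\subseteq S$, we use a marginal of the joint POVM from Lemma~\ref{lem:planar}(i). For a half $a\not\subseteq S$ this ensures that
\begin{equation}\label{slack}
G_a(\vec x)\geq N^{-3}2^{-|S|}I.
\end{equation}

Next, for each split $T=a\cup b$ in $\mathcal T$ we find matrices $F_{ab}(\vec x)$ such that
\begin{gather}
\sum_{\vec x}F_{ab}(\vec x)=0,\quad\sum_{\vec x}x_vF_{ab}(\vec x)=c_v\quad(v\in S),\label{F1}\\
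F_{ab}=G_a^{1/2}J_{ab}\,G_b^{1/2},\quad\|J_{ab}\|\leq N^42^N,\label{F2}
\end{gather}
where~\eqref{F2} holds for each $\vec x$. As $T\not\subseteq S$, there are three cases.
\begin{enumerate}
\item Neither $a$ nor $b$ is contained in $S$. Take $F_{ab}(\vec x):=2^{-|S|}\sum_{v\in S}x_vc_v$. Then~\eqref{F1} is immediate, and~\eqref{slack} gives~\eqref{F2} with $\|J_{ab}\|\leq N^4$.
\item We have $a\subseteq S$ and $b\not\subseteq S$. By~\eqref{balance}, Lemma~\ref{lem:planar}(iv) applies to $(c_v)_{v\in a}$. Take $F_{ab}:=G_a\widetilde Y$, where
\[
\widetilde Y(\vec x):=Y(\vec x|_a)+\sum_{v\in S\setminus a}x_vc_v.
\]
The independence of the fair coins gives~\eqref{F1}. Since $\|\widetilde Y\|\leq N$, applying~\eqref{slack} to $b$ shows that $J_{ab}:=G_a^{1/2}\widetilde YG_b^{-1/2}$ has norm at most $N^{5/2}2^{N/2}$.
\item We have $b\subseteq S$ and $a\not\subseteq S$. Apply the previous case to the matrices $c_v^\dagger$, with $a$ and $b$ exchanged, and take adjoints.
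\end{enumerate}
Let $J(\vec x)$ be the Hermitian operator with blocks $J_{ab}$ and $J_{ba}:=J_{ab}^\dagger$, and zeros elsewhere. Since $|\mathcal P|\leq2^N$, we have $\|J(\vec x)\|\leq1/\lambda$. With $G_0:=\bigoplus_aG_a$, the operators
\[
G:=G_0^{1/2}(I+\lambda J)\,G_0^{1/2}
\]
are therefore positive semidefinite. By~\eqref{F1}, they satisfy $\sum_{\vec x}G(\vec x)=I$ and $\sum_{\vec x}x_vG(\vec x)=O_v$ for $v\in S$. So $G$ is a joint POVM for $M|_S$. Taking $S=\{v\}$ shows in particular that each $M_v$ is a POVM.

\textit{Members of $\mathcal T$ are incompatible.} Let $T\in\mathcal T$, and let $G\geq0$ have marginals within $\eps\leq1$ of $M|_T$. If $T$ is not split, compressing to its diagonal block gives $\eps\geq1/(3N^3)$ by Lemma~\ref{lem:planar}(ii).

If $T=a\cup b$ is split, consider
\[
\ell:=\sum_{\vec x}\frac{x_u+x_w}2\,\bra1G(\vec x)_{ab}\ket0.
\]
This number is within $\eps$ of $\frac\lambda2\bra1(c_u+c_w)\ket0=\lambda/2$. On the other hand, only strings with $x_u=x_w$ contribute to it, and positivity gives
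\[
|\bra1G(\vec x)_{ab}\ket0|^2\leq\bra1G(\vec x)_{aa}\ket1\,\bra0G(\vec x)_{bb}\ket0.
\]
Each factor on the right sums to at most $2$ over all strings. Lemma~\ref{lem:planar}(iii), applied to the block $a$, bounds the sum of the first factor over $x_u=x_w=+1$ by $48N^2\eps$. Applied to the block $b$, it gives the same bound for the second factor over $x_u=x_w=-1$. By the Cauchy--Schwarz inequality,
\[
|\ell|\leq2\sqrt{96N^2\eps}\leq20N\sqrt\eps.
\]
Hence $\lambda/2\leq21N\sqrt\eps$, that is, $\eps\geq(\lambda/42N)^2=2^{-O(N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
We may assume that $V$ is not an edge. Part (a) follows from~\eqref{pieces} and Lemma~\ref{lem:blocks}, applied to all minimal incompatible sets.

For part (b), if $d<128$ then $k>2^N\geq2m$, and we pad the realization of Theorem~\ref{thm:qubit}. If $d\geq2\beta$, we pad that of part (a). In the remaining case, put $s:=\lfloor d/8\rfloor$, so that $s\geq d/8.5$ and $\beta/s>4$.
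\begin{enumerate}
\item Distribute the pieces among $g:=\lceil\beta/s\rceil$ groups of at most $s$ pieces each.
\item For each of the $\binom g2$ pairs of groups, collect the minimal incompatible sets whose pieces all lie in those two groups. Every minimal incompatible set is collected at least once. Lemma~\ref{lem:blocks} and padding give a binary realization on $\mathbb C^{4s}$ for each collection; for an empty collection we use fair coins.
\item Combine these realizations by Lemma~\ref{lem:merge}(b), with equality in~\eqref{delta}.
\end{enumerate}
The result realizes the given hypergraph in dimension $8s\leq d$. Its number of outcomes is
\[
g(g-1)\leq\frac54\,\frac{\beta^2}{s^2}\leq\frac54(12.5\cdot8.5)^2\,\frac{2^N}{d^2}<\frac{2^{N+14}}{d^2}\leq k.
\]
Its gap is at least $2^{-O(N)}$, because $s$ and $g$ are at most $2^{O(N)}$. Padding completes the proof.
\end{proof}

\section{Limits on any realization}

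\begin{theorem}\label{thm:lower}
Let $N\geq4$ and $k,d\geq2$. If every joint measurability hypergraph on $N$ vertices has a realization with $k$ outcomes in dimension $d$, then
\begin{equation}\label{lower1}
(Nkd^2+1)^2\log_2(3dk^N)\geq\binom N{\lfloor N/2\rfloor}.
\end{equation}
If all these realizations can be chosen with gap at least $\eps>0$, then also
\begin{equation}\label{lower2}
Nkd^2\log_2(1+2d/\eps)\geq\binom N{\lfloor N/2\rfloor}.
\end{equation}
\end{theorem}

The proof is a counting argument in the tradition of Warren~\cite{Warren}; similar arguments bound the extension complexity of polytopes~\cite{Rothvoss,HT}. We eliminate variables by the critical point method of real algebraic geometry~\cite{BPR}. We also use a theorem of Milnor~\cite{Milnor}: the real zero set of a polynomial of degree at most $q$ in $n$ variables has at most $q(2q-1)^{n-1}$ connected components.

\begin{proof}
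Any collection of $\lfloor N/2\rfloor$-element subsets of $V$ is the collection of minimal incompatible sets of a hypergraph. So the number $H$ of hypergraphs satisfies $\log_2H\geq\binom N{\lfloor N/2\rfloor}$. Fix one realization of each. These are $H$ points in the space of families of Hermitian matrices $M_v(x)$, which we identify with $\mathbb R^P$, where $P:=Nkd^2$.

If all gaps are at least $\eps$, any two of the points are at least $\eps$ apart, because some set is compatible for one of them and not for the other. Each point has norm at most $d$. Comparing the volumes of balls gives $H\leq(1+2d/\eps)^P$, which is~\eqref{lower2}.

For~\eqref{lower1}, we separate the points by an algebraic hypersurface. Fix a nonempty $S\subseteq V$. With respect to the pairing $\langle W,M\rangle:=\sum_{v\in S}\sum_x\Tr[W_v(x)M_v(x)]$, the dual cone of $\mathcal C_S$ is
\[
\mathcal C_S^*=\Big\{W:\ \sum_{v\in S}W_v(x_v)\geq0\text{ for all }\vec x\Big\}.
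\]
Since $\mathcal C_S$ is closed and convex, $M|_S\in\mathcal C_S$ if and only if $\langle W,M\rangle\geq0$ for all $W\in\mathcal C_S^*$. Let $y_j$ denote the real linear coordinates of $W$, of which there are at most $P$. Let $D$ be the least even integer with $D\geq dk^N+2$, and define the real polynomials
\begin{align*}
h(W)&:=\prod_{\vec x}\det\sum_{v\in S}W_v(x_v),\\
\Phi(M,W)&:=-h(W)\langle W,M\rangle-\sum_jy_j^D.
\end{align*}
The polynomial $h$ is homogeneous of degree at most $D-2$ and nonnegative on $\mathcal C_S^*$. Thus $\Phi\to-\infty$ as $W\to\infty$, uniformly for bounded $M$. It follows that
\[
f_S(M):=\max_{W\in\mathcal C_S^*}\Phi(M,W)
\]
is a continuous function on $\mathbb R^P$.

If $M|_S\in\mathcal C_S$, then $f_S(M)=0$. Otherwise some $W\in\mathcal C_S^*$ has $\langle W,M\rangle<0$. Adding a small multiple of $I$ to each $W_v(x)$ makes $h(W)>0$, and scaling $W$ towards zero then makes $\Phi$ positive. So in this case $f_S(M)>0$. A maximizer then has $h(W)>0$, lies in the interior of $\mathcal C_S^*$, and is a critical point of $\Phi(M,\cdot)$.

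The equations for a critical point have the form
\begin{equation}\label{critical}
y_j^{D-1}=q_j(M,y),
\end{equation}
where $q_j$ has degree at most $D-2$ in $y$ and total degree at most $D-1$. Substituting $q_j$ for $y_j^{D-1}$ in a monomial lowers its degree in $y$ and does not raise its total degree. Consider the monomials $y^\mu$ with all exponents at most $D-2$; there are at most $D^P$ of them. Repeated substitution shows that, on the solutions of~\eqref{critical},
\[
\Phi\,y^\mu=\sum_\nu L_{\mu\nu}(M)\,y^\nu,
\]
where the $L_{\mu\nu}$ are fixed polynomials of degree at most $(P+1)D$. The vector $(y^\mu)_\mu$ is nonzero because it has an entry $1$. Every critical value of $\Phi(M,\cdot)$ is therefore a root of
\[
\chi_S(M,t):=\det(tI-L(M)).
\]
This polynomial is monic in $t$ and has degree at most $(P+1)D^{P+1}$ in $M$. In particular, $f_S(M)=t>0$ implies $\chi_S(M,t)=0$.

Now choose $t>0$ smaller than every nonzero value of any $f_S$ at our $H$ points, and such that no $\chi_S(\cdot,t)$ vanishes at any of them. The second condition excludes only finitely many $t$. The product $\chi:=\prod_S\chi_S(\cdot,t)$ has degree at most
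\[
\Delta:=2^N(P+1)D^{P+1}.
\]
Along any path between two of the points, some $f_S$ takes the value $t$, and there $\chi$ vanishes. So the points lie in different components of the open set $\{\chi\neq0\}$. This set is homeomorphic to the zero set of $z\chi(M)-1$ in $\mathbb R^{P+1}$, and Milnor's theorem gives $H\leq(2\Delta+1)^{P+1}$. Finally, $P\geq8N$ implies $2\Delta+1\leq(2D)^{P+1}$, and $2D\leq3dk^N$. This proves~\eqref{lower1}.
\end{proof}

The binomial coefficient is of order $2^N/\sqrt N$. Hence~\eqref{lower1} gives
\[
kd^2=\Omega(2^{N/2}N^{-9/4})
\]
in general, and $d=\Omega(2^{N/4}N^{-7/8})$ for binary POVMs. For $k=d=2$ and $N=23$, the left side of~\eqref{lower1} is less than $185^2\cdot26=889850$, while the right side is $1352078$. So some hypergraph on $23$ vertices has no realization by binary qubit POVMs.

For gap $2^{-O(N)}$, Eq.~\eqref{lower2} gives $kd^2=\Omega(2^NN^{-5/2})$. Among such realizations, Theorem~\ref{thm:tradeoff}(b) is thus optimal up to a factor $O(N^{5/2})$, for all ratios of $k$ to $d$ at once.

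\section{A simple example}

Take seven measurements, indexed modulo $7$, whose minimal incompatible sets are the lines of the Fano plane,
\[
T_i=\{i,\,i+1,\,i+3\},\qquad i=1,\dots,7.
\]
A set of measurements is to be compatible exactly when it contains no line. The direct sum construction realizes this in dimension $14$.

For $n=3$ we have $\eta_3^+=56/81$ and
\[
\Gamma_1=\tfrac12\sigma_z-\tfrac{\sqrt3}2\sigma_x,\quad\Gamma_2=\sigma_z,\quad\Gamma_3=\tfrac12\sigma_z+\tfrac{\sqrt3}2\sigma_x.
\]
Lemma~\ref{lem:planar}(ii) allows $\gamma=1/81$. With $N=m=7$ and $r=1$, condition~\eqref{delta} reads $\delta\leq1/31752$. For any such $\delta>0$, Eq.~\eqref{Ki} becomes
\[
K_i=\sqrt{\frac2{7(1+\delta^2)}}
\begin{pmatrix}\cos\frac{\pi i}7&-\delta\sin\frac{\pi i}7\\[3pt]\sin\frac{\pi i}7&\delta\cos\frac{\pi i}7\end{pmatrix}.
\]
If $v$ is the $j$th point of $T_i$ in the order listed, then~\eqref{Mv} gives
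\[
M_v(i,\pm1)=\tfrac12K_i\big(I\pm\tfrac{56}{81}\Gamma_j\big)K_i^\dagger.
\]
If $v\notin T_i$, then $M_v(i,\pm1)=\frac12K_iK_i^\dagger$. Merging two equal elements of a POVM does not affect compatibility, and each vertex lies on three lines. We thus obtain a realization by seven qubit POVMs with ten outcomes each.

\section{Discussion}

The smallest dimension in which a finite joint measurability hypergraph can be realized is two, unless all its measurements are compatible. This answers the question of Ref.~\cite{KHF} and confirms the conjecture of Ref.~\cite{AK}. Unlike for projective measurements, the pattern of compatible subsets of POVMs cannot by itself certify any system larger than a qubit. It can do so once the number of outcomes is known. For binary POVMs, the number of qubits needed in the worst case lies between $N/4-O(\log N)$ and $N/2+O(1)$, and it equals $N/2$ up to $O(\log N)$ if a gap of $2^{-O(N)}$ is required.

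Several questions remain. Without any condition on the gap, our bounds on $kd^2$ have exponents $N/2$ and $N$, and we do not know which, if either, is correct. By~\eqref{lower2}, lowering the exponent $N$ by a constant factor would require gaps that are doubly exponentially small in $N$. The proof of Theorem~\ref{thm:lower} is not constructive, and it would be interesting to find the smallest hypergraph that binary qubit POVMs cannot realize. We have also made no attempt to optimize the gaps, which are far too small for an experiment. Finally, one may ask whether the Bell-violating realizations of Ref.~\cite{YAK} have counterparts on a qubit.

\section*{Appendix: Coplanar qubit observables}

We prove Lemma~\ref{lem:planar}. The joint POVMs below are those underlying the results of Refs.~\cite{ULMH,AK} and the perimeter criterion of Ref.~\cite{Yoshino}. We use $1-\cos\phi\geq2\phi^2/\pi^2$ for $0\leq\phi\leq\pi$. Note also that $\sqrt2\leq n\sin\alpha<2$, so that $\eta_n^+\leq9/(8\sqrt2)<1$.

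\paragraph*{A joint POVM.}
Given matrices $a_1,\dots,a_n$, put $a_0:=-a_n$ and $b_j:=(a_j-a_{j-1})/2$. Let $\vec s^{\,j}$ be the string with $s^j_l=+1$ for $l\geq j$ and $s^j_l=-1$ for $l<j$. The sum telescopes to give
\begin{equation}\label{telescope}
\sum_{j=1}^ns^j_l\,b_j=a_l.
\end{equation}
Now let the $a_j$ be traceless Hermitian $2\times2$ matrices, and suppose that $\rho:=\sum_j\|b_j\|\leq1$. Assign $\frac12(\|b_j\|I\pm b_j)$ to the string $\pm\vec s^{\,j}$, and zero to the other strings. Then add $(1-\rho)2^{-n}I$ to every string. By~\eqref{telescope}, the result is a joint POVM for the POVMs $\frac12(I\pm a_l)$.

\paragraph*{Part (i).}
Apply this construction to the $n-1$ operators $\eta\Gamma_j$ that remain after one is removed. Of the resulting $b_j$, one has norm $\eta\sin2\alpha$ and the others have norm $\eta\sin\alpha$. Thus
\[
\rho=\frac\eta{\eta_n}\Big(1-\frac{2(1-\cos\alpha)}n\Big)\leq\frac\eta{\eta_n}(1-n^{-3}).
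\]
This is less than $1$ for $\eta\leq\eta_n^+$, and at most $1-n^{-3}$ for $\eta=\eta_n$.

\paragraph*{Part (iv).}
Put $\Gamma_0:=-\Gamma_n$ and $\Gamma_{n+1}:=-\Gamma_1$. The operators $\tau_j:=(\Gamma_j-\Gamma_{j-1})/(2\sin\alpha)$ have norm $1$ and satisfy
\[
\tau_{n+1}=-\tau_1,\qquad\tau_j-\tau_{j+1}=2\sin\alpha\;\Gamma_j.
\]
For $a_j=\eta_n\Gamma_j$ we have $b_j=\tau_j/n$ and $\rho=1$. The joint POVM is then $G_*(\pm\vec s^{\,j})=(I\pm\tau_j)/(2n)$, with all other elements zero. Put $c_0:=-c_n$ and
\[
Y(\pm\vec s^{\,j}):=\pm\frac n2(c_j-c_{j-1}),
\]
with $Y=0$ on the other strings. By~\eqref{telescope},
\[
\sum_{\vec x}x_lG_*(\vec x)Y(\vec x)=\frac12\sum_js^j_l(c_j-c_{j-1})=c_l.
\]
Summation by parts gives
\begin{align*}
\sum_{\vec x}G_*(\vec x)Y(\vec x)&=\frac12\sum_j\tau_j(c_j-c_{j-1})\\
&=\sin\alpha\sum_j\Gamma_jc_j=0.
\end{align*}

\paragraph*{Parts (ii) and (iii).}
Define $Z(\vec x):=I-\sin\alpha\sum_jx_j\Gamma_j$. We claim that $Z(\vec x)\geq0$ for all $\vec x$, and that
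\begin{equation}\label{Zbound}
8n^2Z(\vec x)\geq
\begin{cases}
\proj1&\text{if }x_1=x_n=+1,\\
\proj0&\text{if }x_1=x_n=-1.
\end{cases}
\end{equation}
All these matrices are real, so it suffices to test the vectors $\ket\phi=\cos\frac\phi2\ket0+\sin\frac\phi2\ket1$ with $|\phi|\leq\pi$. We have $\bra\phi\Gamma_j\ket\phi=\cos(\phi-\theta_j)$. The function
\[
\xi(\phi):=\sin\alpha\sum_j|\cos(\phi-\theta_j)|
\]
has period $2\alpha$, and it equals $\cos\phi$ for $|\phi|\leq\alpha$. Hence $\bra\phi Z(\vec x)\ket\phi\geq1-\xi(\phi)\geq0$.

Now let $x_1=x_n=+1$. Reversing the order of the indices changes the sign of $\phi$, so we may assume $\phi\geq0$. For $\phi\leq\alpha$ we have $1-\xi(\phi)=2|\langle1|\phi\rangle|^2$, which suffices. For $\phi\geq\alpha$, the term $\cos(\phi-\theta_1)=-\sin(\phi-\alpha)$ is nonpositive, so that
\[
\bra\phi Z(\vec x)\ket\phi\geq[1-\xi(\phi)]+2\sin\alpha\,\sin(\phi-\alpha).
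\]
Both summands are nonnegative. The first is at least $1-\cos\frac\alpha2$ for $\phi\leq3\alpha/2$. The second is at least $2\sin\alpha\sin\frac\alpha2\geq1-\cos\frac\alpha2$ for $\phi\geq3\alpha/2$. As $1-\cos\frac\alpha2\geq1/(8n^2)$, this proves the first line of~\eqref{Zbound}. The second follows by conjugating with $\sigma_y$, which turns $Z(\vec x)$ into $Z(-\vec x)$.

Finally, let the marginals of $G\geq0$ be within $\eps$ of the family~\eqref{planar}. Then $\sum_{\vec x}G(\vec x)$ is within $\eps$ of $I$, and $\sum_{\vec x}x_jG(\vec x)$ is within $\eps$ of $\eta\Gamma_j$. Therefore
\[
0\leq\sum_{\vec x}\Tr[Z(\vec x)G(\vec x)]\leq2\Big(1-\frac\eta{\eta_n}\Big)+6\eps.
\]
For $\eta=\eta_n^+$ this gives (ii). For $\eta=\eta_n$, combining it with~\eqref{Zbound} gives (iii). \hfill$\square$

\end{document}
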